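\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\def\g{\mathfrak{g}} \def\h{\mathfrak{h}} \def\l{\mathfrak{l}}
\def\p{\mathfrak{p}} \def\q{\mathfrak{q}} \def\m{\mathfrak{m}}
\def\s{\mathfrak{s}} \def\z{\mathfrak{z}} \def\k{\mathfrak{k}}
\def\c{\mathfrak{c}} \def\u{\mathfrak{u}} \def\w{\mathfrak{w}}
\def\d{\mathfrak{d}} \def\b{\mathfrak{b}} \def\t{\mathfrak{t}}
\def\O{\mathcal{O}} \def\D{\mathcal{D}} \def\E{\mathcal{E}}
\def\C{\mathbb{C}} \def\ph{\varphi} \def\la{\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vect}{Vect}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\begin{document}
\title{Dynamical r-matrices on an arbitrary subalgebra\\ of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
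\maketitle

\begin{abstract}
Let $\g$ be a simple complex Lie algebra and $\l\subset\g$ any subalgebra. We classify up to gauge transformations all non skew-symmetric dynamical r-matrices, formal or holomorphic, near any point of $\l^*$. If there is one at the origin, then $\l$ is necessarily reductive in $\g$, and the r-matrix is given by an explicit formula attached to a generalized Belavin-Drinfeld triple. At another point there is one only if the point has a Jordan decomposition, and it is then obtained from an r-matrix on the stabilizer of the semisimple part. This removes all three hypotheses on $\l$ from the classification of O.~Schiffmann \cite{S}: commutativity, existence of a regular semisimple element, and nondegeneracy of the invariant form.
\end{abstract}

\section{The Dynamical Yang-Baxter Equation}

\paragraph{Notations:} Throughout, $\g$ is a simple complex Lie algebra, $G\subset GL(\g)$ is its adjoint group, $(\,,\,)$ is a nondegenerate invariant form and $\Omega\in S^2\g$ is its inverse. A subalgebra is \emph{reductive in $\g$} if it acts semisimply on $\g$.

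Fix a subalgebra $\l\subset\g$ and a point $\la_0\in\l^*$. The coadjoint stabilizer of $\la\in\l^*$ is written $\l_\la$. Let $\O$ be the ring of formal power series at $\la_0$, or the ring of convergent ones; everything below holds for both. We abbreviate $\O\otimes V$ to $\O V$. The differential of $f\in\O$ is an element $df\in\O\l$. For $a\in\g$ put $\bar a=(a,\cdot)|_\l\in\l^*$. Define vector fields
$$\partial_af=(a,df)\quad(a\in\g),\qquad \delta_xf=\la([x,df])\quad(x\in\l),$$
and extend these notations $\O$-linearly in $a$ and $x$. If $V$ is an $\l$-module, $Y\in\O V$ is \emph{equivariant} if $\delta_xY+x\cdot Y=0$ for all $x\in\l$. In particular,
\begin{equation}\label{kill}
\text{if $y\in\O\l$ and $\delta_y=0$, then $y$ annihilates every equivariant function.}
\end{equation}

\paragraph{Definition:} A \emph{dynamical r-matrix on $\l$ at $\la_0$} is an equivariant $r\in\O(\g\otimes\g)$ such that $r+r^{21}=\Omega$ and
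$$\mathrm{Alt}(dr)+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,$$
where $\mathrm{Alt}$ is the sum over cyclic permutations.

\medskip
The case $r+r^{21}=\epsilon\Omega$ with $\epsilon\neq0$ reduces to this one by rescaling $r$ and $\la$. We do not treat $\epsilon=0$, which for $\l=0$ already contains the classification of all quasi-Frobenius subalgebras of $\g$.

Write $r=\frac12\Omega+(\ph\otimes1)\Omega$, where $\ph$ is an equivariant function with values in skew operators on $\g$. We identify $r$ with $\ph$. The equation then says that the alternating form
\begin{equation}\label{T}
T_\ph(a,b,c)=\sum_{\rm cyc}\big\{(a,[\ph b,\ph c])+(b,(\partial_a\ph)c)\big\}+\tfrac14(a,[b,c])
\end{equation}
vanishes. Put $[a,b]_\ph=[\ph a,b]+[a,\ph b]$. For $a,b,c\in\g$ we have $T_\ph(a,b,c)=(T_\ph(a,b),c)$, with
\begin{equation}\label{Top}
T_\ph(a,b)=[\ph a,\ph b]-\ph[a,b]_\ph+\tfrac14[a,b]-(\partial_a\ph)b+(\partial_b\ph)a+d(a,\ph b).
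\end{equation}
We will also use the following identity, valid for any skew operators $\ph,\beta$:
\begin{equation}\label{cross}
\sum_{\rm cyc}(a,[\ph b,\beta c]+[\beta b,\ph c])=-\sum_{\rm cyc}(b,[\ad(\beta a),\ph]c).
\end{equation}

\section{The Known Classifications}

The case $\l=0$ is due to Belavin and Drinfeld \cite{BD}. Etingof and Varchenko \cite{EV} treated Cartan subalgebras and reductive subalgebras of maximal rank. Schiffmann \cite[Theorem 4]{S} introduced generalized Belavin-Drinfeld triples. With them he settled the case of a commutative $\l$ which contains a regular semisimple element and on which $(\,,\,)$ is nondegenerate. His theorem is restated for subalgebras of a Cartan subalgebra in \cite[Appendix A]{ES1}.

For noncommutative $\l$, the closest result is that of Etingof and Schiffmann \cite{ES2}, who allow any Lie algebra $\g$. They assume that $\l$ has an invariant complement compatible with $\Omega$; for simple $\g$ this means that $(\,,\,)$ is nondegenerate on $\l$. They then identify the moduli space at $\la_0=0$ with the variety of invariant solutions of the Yang-Baxter equation in $\Lambda^3(\g/\l)$. They also recall an example of Xu, with $\g$ solvable, where $\l$ has no invariant complement and the moduli space is infinite-dimensional. Under similar hypotheses, Parmentier and Pujol \cite{PP} attach an analytic r-matrix to each point of this variety. Explicit families on noncommutative $\l$ are constructed in \cite{AM1,AM2,ES2,FGP,EE}.

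Theorems \ref{main} and \ref{general} below assume nothing about $\l$ or $\la_0$. The solutions in our list are assembled from known pieces, and the main point is that the list is complete. The key step is Proposition \ref{key}, which excludes degenerate solutions by a residue argument.

\section{The Lagrangian Subalgebra of an r-matrix}

The relation between dynamical r-matrices and Lagrangian subalgebras goes back to Lu \cite{Lu} and to Liu and Xu \cite{LX}; see \cite{PP} for noncommutative $\l$. The module $E_\ph$ below is a form of the Dirac structure of \cite{LX}.

Give $\d=\g\oplus\g$ the form $(u,u')-(v,v')$, and embed $\g$ and $G$ diagonally, with images $\g_\Delta$ and $G_\Delta$. Let $\Vect$ be the $\O$-module of vector fields. Maps $g\in(G\times G)(\O)$ act on the Lie algebra $\Vect\ltimes\O\d$ by
$$g(\xi+Z)g^{-1}=\xi-(\xi g)g^{-1}+gZ .$$
For any operator $\ph$ we write $\ph_\pm=\ph\pm\frac12$. Given an equivariant skew $\ph$, set
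$$A_a=-\partial_a+(\ph_+a,\ph_-a)\quad(a\in\O\g),\qquad L_x=\delta_x+(x,x)\quad(x\in\O\l),$$
and let $E=E_\ph$ be the set of all $A_a+L_x$. It is a direct summand of $\Vect\oplus\O\d$, of rank $\dim\g+\dim\l$, and it projects onto $\Vect$. Note that
\begin{equation}\label{diag}
(y,y)\in E\iff y\in\O\l\ \text{ and }\ \delta_y=0 .
\end{equation}

\begin{lem}\label{brackets}
For $a,b\in\g$ and $x,y\in\l$ we have $[L_x,L_y]=L_{[x,y]}$, $[L_x,A_a]=A_{[x,a]}$ and
$$[A_a,A_b]=A_{[a,b]_\ph}-L_{d(a,\ph b)}+(T_\ph(a,b),T_\ph(a,b)).$$
\end{lem}
\begin{pf}
The first relation is clear. The second follows from equivariance and $[\delta_x,\partial_a]=\partial_{[x,a]}$. In the third, the $\d$-components agree by (\ref{Top}). The vector field on the right is zero, because equivariance gives $\delta_x(a,\ph b)=([a,b]_\ph,x)$.
\end{pf}

Suppose that $\ph$ is a dynamical r-matrix. Then $E$ is a subalgebra, hence so is the fibre of $E\cap\O\d$ at $\la_0$. This fibre is
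\begin{equation}\label{Wphi}
W(\ph)=\big\{(\ph_+(\la_0)a+x,\ \ph_-(\la_0)a+x)\;:\;a\in\g,\ x\in\l,\ \bar a=\la_0([x,\cdot])\big\}.
\end{equation}
It has dimension $\dim\g$, and it is isotropic since $(a,x)=0$ for such pairs. So $W(\ph)$ is a Lagrangian subalgebra of $\d$, and $W(\ph)\cap\g_\Delta=\l_{\la_0}$.

Let $\E_0$ be the Euler vector field centered at $\la_0$. The module $E$ contains an element $\E_0+Z$ with $Z(\la_0)=0$.

\begin{lem}\label{straight}
For any such element, let $g\in(G\times G)(\O)$ be the solution of $(\E_0g)g^{-1}=-Z$, $g(\la_0)=1$. Then $E=g\,(\Vect\oplus\O W(\ph))\,g^{-1}$.
\end{lem}
\begin{pf}
The equation is a regular ordinary differential equation along rays, so $g$ exists and is unique. The subalgebra $E'=g^{-1}Eg$ contains $\E_0$, so it is stable under $\ad\E_0$. It is closed in the adic topology by Krull's theorem. Hence it contains the homogeneous components of its elements. The components of degree $-1$ give all constant vector fields. The components of degree $0$ of elements of $E'\cap\O\d$ give $W(\ph)$. So $E'\supset\Vect\oplus\O W(\ph)$, and both sides are direct summands of the same rank.
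\end{pf}

In particular,
\begin{equation}\label{deriv}
(\xi g)g^{-1}+Z'\in g\,\O W(\ph)\qquad\text{for all }\xi+Z'\in E .
\end{equation}

\section{Gauge Transformations}

A \emph{gauge transformation} is a map $h\in G(\O)$ which is equivariant for conjugation, that is, $h^{-1}\delta_xh=x-h^{-1}x$ for $x\in\l$. Put $\eta a=h^{-1}\partial_ah$. The adjoint $\eta^*$ takes values in $\l$. Define $\ph^h$ by
\begin{equation}\label{gauge}
(ha,\ph^hhb)=(a,\ph b)+(a,\eta b)-(\eta a,b)-\la([\eta^*a,\eta^*b]).
\end{equation}
These are the transformations of \cite{EV,ES2}. The last term has the opposite sign in the preprint version of \cite{ES2}, so we include a verification.

\begin{prop}\label{action}
Formula (\ref{gauge}) defines a group action, which preserves the set of dynamical r-matrices. Moreover $E_{\ph^h}=hE_\ph h^{-1}$.
\end{prop}
\begin{pf}
Define a skew form $B=B_\ph$ on $E_\ph$ by
$$B(A_a+L_x,A_b+L_y)=(a,\ph b)+(a,y)-(x,b)-\la([x,y]).$$
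The pair $(E_\ph,B_\ph)$ determines $\ph$. Indeed, if $\ph+\beta$ gives the same pair, its generators are $A_a+L_{\beta a}$, and evaluating $B$ on them gives $\ph+2\beta=\ph+\beta$.

The equivariance of $h$ says that $hL_xh^{-1}=L_x$, or equivalently that $(ha,x)=(a,x)+\la([\eta^*a,x])$ for $x\in\l$. Let $A^h_a$ denote the generators for $\ph^h$. Substituting this identity in (\ref{gauge}) gives
$$hA_ah^{-1}=A^h_{ha}+L_{\eta^*a},$$
and shows that conjugation by $h$ carries $B_\ph$ to $B_{\ph^h}$. So it carries $(E_\ph,B_\ph)$ to $(E_{\ph^h},B_{\ph^h})$, and we have an action.

When $E_\ph$ is a subalgebra, let $d_E$ be the Chevalley-Eilenberg differential on $\O$-multilinear forms on it. For $x\in\l$, the element $L_x$ preserves $B$, and $B(L_x,\cdot)=d_Ex$. Hence $d_EB(L_x,\cdot,\cdot)=0$. By Lemma \ref{brackets},
$$d_EB(A_a,A_b,A_c)=T_\ph(a,b,c)+\tfrac12(a,[b,c]).$$
Therefore $T_{\ph^h}(ha,hb,hc)=T_\ph(a,b,c)$.
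\end{pf}

For formal series the next statement is contained in \cite[Section 3]{ES2}. The proof given here also yields convergence.

\begin{prop}\label{unique}
Let $\l$ be reductive in $\g$ and $\la_0=0$. Two dynamical r-matrices $\ph,\ph'$ with $W(\ph)=W(\ph')$ are gauge equivalent.
\end{prop}
\begin{pf}
First, every equivariant $y\in\O\l$ has $\delta_y=0$. To see this, identify $\l^*$ with $\l$ by some invariant form. The identity function $\la$ has $\delta_\la=0$, so $[\la,y]=0$ by (\ref{kill}), and this means $\delta_y=0$.

Let $\sigma:\l^*\to\g$ be an equivariant linear section of $a\mapsto\bar a$, and put $a=\sigma\la\in\O\g$. Then $\partial_a=\E_0$. Solve along rays the equation
$$(\E_0h)h^{-1}=\ph'ha-h\ph a,\qquad h(0)=1.$$
The solution is unique, hence equivariant. So $\eta^*a$ is equivariant, and $\partial_{ha}=\partial_a+\delta_{\eta^*a}=\E_0$. The equation now reads $hA_ah^{-1}=A'_{ha}$, where $A'$ refers to $\ph'$. Thus $E_{\ph^h}$ and $E_{\ph'}$ share an element $\E_0+Z$ with $Z(0)=0$. They are equal by Lemma \ref{straight}.

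We may therefore assume $E_\ph=E_{\ph'}$. Put $\beta=\ph'-\ph$. By (\ref{diag}), $\beta b\in\O\l$ and $\delta_{\beta b}=0$ for all $b\in\g$. So $\beta$ can be viewed as an invariant 2-form on $\l^*$. By (\ref{kill}), $\ad(\beta b)$ commutes with $\ph$ and $\beta$. By (\ref{cross}), the equation $T_{\ph'}=T_\ph$ then says that $\beta$ is closed. Hence $Y=\int_0^1t\,\beta(t\la)\sigma\la\,dt$ satisfies
$$(b,\beta c)=(b,\partial_cY)-(\partial_bY,c).$$
The function $Y\in\O\l$ is equivariant, so $\delta_Y=0$. For $\ph_t=\ph^{\exp tY}$, formulas (\ref{gauge}) and (\ref{kill}) give $\dot\ph_t=[\ad Y,\ph_t]+\beta=\beta$. Thus $\ph_1=\ph'$.
\end{pf}

\section{Classification of Dynamical r-matrices}

\subsection{Statement of the theorems}

\paragraph{Notations:} A polarization of $\g$ is a pair of opposite Borel subalgebras $\b_\pm$. Let $\h$ be their intersection and $\Pi$ the set of simple roots. For $\Gamma\subset\Pi$, let $\g_\Gamma$ be the subalgebra generated by the $\g_{\pm\alpha}$, $\alpha\in\Gamma$, and put $\p^\pm_\Gamma=\b_\pm+\g_\Gamma$.

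As in \cite{S}, a \emph{generalized Belavin-Drinfeld triple} consists of $\Gamma_1,\Gamma_2\subset\Pi$ and a bijection $\tau:\Gamma_1\to\Gamma_2$ preserving scalar products. Let $\Gamma_3\subset\Gamma_1\cap\Gamma_2$ be the union of the cycles of $\tau$. Write
$$\s=\g_{\Gamma_3},\qquad \m=\h+\s=\s\oplus\z,\qquad \g=\u_-\oplus\m\oplus\u_+,$$
where $\z$ is the center of $\m$ and $\u_\pm$ is the nilradical of $\p^\pm_{\Gamma_3}$. Let $M\subset G$ be the connected subgroup with Lie algebra $\m$. For $\alpha\in\Pi$ define $z_\alpha\in\z$ by $(z_\alpha,z)=\alpha(z)$ for $z\in\z$.

\paragraph{Definition:} A \emph{datum} $\D$ consists of a polarization, a generalized Belavin-Drinfeld triple, and
\begin{enumerate}
\item[(i)] an isomorphism $\theta:\g_{\Gamma_1}\to\g_{\Gamma_2}$ with $\theta\g_{\pm\alpha}=\g_{\pm\tau\alpha}$ for $\alpha\in\Gamma_1$;
\item[(ii)] a skew operator $C$ on $\z$ with $C(z_\alpha-z_{\tau\alpha})=\frac12(z_\alpha+z_{\tau\alpha})$ for $\alpha\in\Gamma_1$;
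\item[(iii)] a subspace $\c\subset\z$ on which $\alpha=\tau\alpha$ for all $\alpha\in\Gamma_1$.
\end{enumerate}

The map $\theta$ is an isometry. It restricts to a semisimple automorphism of $\s$, since a power of this restriction is diagonal. So $\k=\s^\theta$ is reductive in $\g$, and $\s=\k\oplus\k'$, where $\k'$ is the orthogonal complement. Put
$$\l_\D=\k\oplus\c .$$
The form may be degenerate on $\c$. For $\la\in\l_\D^*$, let $\kappa\in\k$ be the element dual to $\la|_\k$.

Let $\theta_+$ be the operator on $\u_+$ equal to $\theta$ on $\u_+\cap\g_{\Gamma_1}$ and to zero on the other root spaces. Let $\theta_-$ be the operator on $\u_-$ defined in the same way by $\theta^{-1}$ and $\Gamma_2$. These operators are nilpotent and adjoint to each other. Set $K(\psi)=\frac12\,\frac{1+\psi}{1-\psi}$ and
\begin{equation}\label{formula}
\ph_\D(\la)=\begin{cases}
K(\theta_+e^{-\ad\kappa})&\text{on }\u_+,\\
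-K(\theta_-e^{\ad\kappa})&\text{on }\u_-,\\
K(\theta e^{-\ad\kappa})&\text{on }\k',\\
\frac12\coth\big(\frac12\ad\kappa\big)-\frac1{\ad\kappa}&\text{on }\k,\\
C&\text{on }\z .
\end{cases}
\end{equation}
This function is meromorphic on $\l_\D^*$, and holomorphic wherever $\kappa$ is nilpotent. Its blocks on $\u_\pm$ and $\z$ follow \cite{BD,S}. Its block on $\s$ is the twisted Alekseev-Meinrenken r-matrix of \cite{ES2,AM2}. Finally, set
\begin{equation}\label{WD}
\begin{split}
W_\D={}&\{(y,\theta_+y):y\in\u_+\}\oplus\{(\theta_-y,y):y\in\u_-\}\oplus\{(y,\theta y):y\in\s\}\\
&\oplus\{(C_+a+x,C_-a+x):a\in\z\cap\c^\perp,\ x\in\c\}.
\end{split}
\end{equation}

\begin{theo}\label{main}
Let $\l$ be any subalgebra of $\g$, and let $\la_0=0$.
\begin{enumerate}
\item For every datum with $\l_\D=\l$, the function $\ph_\D$ is a dynamical r-matrix.
\item Every dynamical r-matrix on $\l$ is gauge equivalent to some $\ph_\D$ with $\l_\D=\l$. In particular, there is none unless $\l$ is reductive in $\g$.
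\item $\ph_\D$ and $\ph_{\D'}$ are gauge equivalent if and only if $W_\D$ and $W_{\D'}$ are conjugate under the centralizer of $\l$ in $G$.
\end{enumerate}
\end{theo}

\paragraph{Definition:} A \emph{Jordan decomposition} of $\la_0\in\l^*$ is an expression $\la_0=\la_s+\bar e$, where the stabilizer $\l_s$ of $\la_s$ is reductive in $\g$ and $e\in[\l_s,\l_s]$ is nilpotent.

\medskip
Given one, choose an $\l_s$-invariant complement $\w$ of $\l_s$ in $\l$, orthogonal to the semisimple subalgebra $[\l_s,\l_s]$. The affine space
$$\Sigma=\{\la\in\l^*:\la|_\w=\la_s|_\w\}$$
contains $\la_0$. We identify it with $\l_s^*$ by $\la\mapsto(\la-\la_s)|_{\l_s}$. The form $\la([\cdot,\cdot])$ is nondegenerate on $\w$ at $\la_s$. It is therefore nondegenerate at $\la_0$, because $\la_s$ lies in the closure of the orbit of $\la_0$ under the group of $[\l_s,\l_s]$. So for $\la\in\Sigma$ near $\la_0$ there is a unique $\rho(\la):\g\to\w$ with
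\begin{equation}\label{rho}
\la([\rho a,y])=(a,y)\qquad(a\in\g,\ y\in\w).
\end{equation}

\begin{theo}\label{general}
Let $\l$ be any subalgebra of $\g$ and $\la_0$ any point of $\l^*$.
\begin{enumerate}
\item If there is a dynamical r-matrix at $\la_0$, then $\la_0$ has a Jordan decomposition.
\item Fix a Jordan decomposition. For each datum with $\l_\D=\l_s$, there is a unique dynamical r-matrix at $\la_0$ whose restriction to $\Sigma$ is $\ph_\D-\rho$. Every dynamical r-matrix at $\la_0$ is gauge equivalent to one of these. Two of them are equivalent if and only if $W_\D$ and $W_{\D'}$ are conjugate under the centralizer of $\l_s$ in $G$.
\end{enumerate}
\end{theo}

Theorem \ref{main} is proved in \S\ref{sstand}--\S\ref{sorigin}, and Theorem \ref{general} in \S\ref{sjordan}--\S\ref{sred}.

\subsection{Standard Lagrangian subalgebras}\label{sstand}

We use Karolinsky's theorem (\cite{Ka}, see also \cite[Section 2]{EL}). Let $\p_+,\p_-$ be parabolic subalgebras of $\g$. Let $\theta$ be an isometric isomorphism between the derived algebras of their Levi quotients, and $V$ a Lagrangian subspace of the sum of the two centers. Let $W(\p_+,\p_-,\theta,V)$ be the preimage of $\mathrm{graph}(\theta)\oplus V$ in $\p_+\oplus\p_-$. The theorem says that these are exactly the Lagrangian subalgebras of $\d$.

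A \emph{weak datum} is defined like a datum, except that $\theta=\theta_0\circ m$, with $\theta_0$ as in (i) and $m\in M$. The definitions of $\theta_\pm$ and $W_\D$ still make sense. The operator $\theta_\pm$ sends each $\z$-weight space of $\u_\pm$ to another one or to zero, and there are no cycles. We call the spaces $W_\D$ attached to weak data \emph{standard}.

\begin{lem}\label{normal}
The standard spaces are exactly the subalgebras $W(\p^+_{\Gamma_1},\p^-_{\Gamma_2},\theta,V)$ with $\theta$ as in a weak datum and $V$ arbitrary. Moreover $W_\D\cap\g_\Delta=\s^\theta\oplus\c$.
\end{lem}
\begin{pf}
We have $\theta z_\alpha=z_{\tau\alpha}$ for $\alpha\in\Gamma_1$. So such a subalgebra is the sum of the first three terms of (\ref{WD}) and of $\widetilde V=V\oplus\mathrm{span}\{(z_\alpha,z_{\tau\alpha})\}$. Here $\widetilde V$ can be any Lagrangian subspace of $\z\oplus\z$ containing the vectors $(z_\alpha,z_{\tau\alpha})$.

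The Lagrangian subspaces of $\z\oplus\z$ are the spaces in the last line of (\ref{WD}), with $\c$ any subspace and $C$ any skew operator. Put $a_\alpha=z_\alpha-z_{\tau\alpha}$ and $c_\alpha=\frac12(z_\alpha+z_{\tau\alpha})-Ca_\alpha$. Such a space contains $(z_\alpha,z_{\tau\alpha})$ if and only if $a_\alpha\perp\c$ and $c_\alpha\in\c$. The first condition is (iii). The $a_\alpha$ with $\alpha\in\Gamma_1\setminus\Gamma_3$ are linearly independent, so there is $b:\z\to\c$ with $ba_\alpha=c_\alpha$. Replacing $C$ by $C+b-b^*$ leaves the space unchanged and gives (ii).

The last assertion holds because $\theta_\pm$ are nilpotent.
\end{pf}

Say that $W'=W(\p_+,\p_-,\theta,V')$ is of \emph{graph type} if $V'$ is the graph of an isometry. Then $\theta$ extends to an isomorphism of the Levi quotients, and $W'$ is the preimage of its graph. Consider the pencil
$$Q_t:W'\to\g,\qquad(u,v)\mapsto u-tv .$$

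\begin{lem}\label{pencil}
Let $W'$ be of graph type.
\begin{enumerate}
\item If some $Q_t$ is invertible, then $W(\p_+,\p_-,\theta,V)$ is standard for every $V$.
\item If $W'=W_\D$ is standard, then $Q_t$ is invertible for small $t\ne0$, and
$$\lim_{t\to0}\tr(\ad u\circ Q_0Q_t^{-1})=(H_\D,u)\qquad(u\in\g),$$
where $H_\D\in\z$ is dual to the sum of the roots of $\u_+$. The centralizer of $H_\D$ is $\m$.
\end{enumerate}
\end{lem}
\begin{pf}
1. We use a descending sequence of parabolic subalgebras, in the spirit of the inductive method of Yakimov and Evens-Lu (see \cite{EL}). Put $\q_0=\q'_0=\g$ and
$$\q_{k+1}=\{u:(u,v)\in W'\text{ for some }v\in\q_k\},\quad
\q'_{k+1}=\{v:(u,v)\in W'\text{ for some }u\in\q'_k\}.$$
The intersection of two parabolic subalgebras has parabolic image in the Levi quotient of either. So these are decreasing sequences of parabolic subalgebras, with $\q_1=\p_+$ and $\q_1'=\p_-$. Let $\q,\q'$ be their limits.

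Since $W'$ is Lagrangian, the spaces $\q_k^\perp$ and $\q_k'^\perp$ obey the same recursions, starting from $0$. So any $y_0\in\q^\perp\cap\q'^\perp$ is part of a finitely supported sequence $(y_i)_{i\in\mathbb Z}$ with $(y_i,y_{i+1})\in W'$. The vector $\sum t^i(y_i,y_{i+1})$ is killed by $Q_t$ for all $t\ne0$, so $y_0=0$. Thus $\q+\q'=\g$. Two parabolic subalgebras with sum $\g$ contain opposite Borel subalgebras \cite[Lemma 5]{S}, so we can choose a polarization with $\b_+\subset\q$ and $\b_-\subset\q'$.

Now $\p_+=\p^+_{\Gamma_1}$, $\p_-=\p^-_{\Gamma_2}$ and $\theta=\theta_0\circ m$. Here $\theta_0$ is as in (i) for some triple, and $m$ lies in the connected group of $\g_{\Gamma_1}$. Write $\q_k=\p^+_{S_k}$ and $\q'_k=\p^-_{S'_k}$. Comparing types of parabolic subalgebras gives
$$S_{k+1}=\tau^{-1}(S_k\cap\Gamma_2),\qquad S'_{k+1}=\tau(S'_k\cap\Gamma_1).$$
Hence $\q=\p^+_{\Gamma_3}$ and $\q'=\p^-_{\Gamma_3}$. Both $\theta$ and $\theta_0$ carry $\q\cap\g_{\Gamma_1}$ to $\q\cap\g_{\Gamma_2}$, and likewise for $\q'$. So $m$ normalizes the opposite parabolic subalgebras $\q\cap\g_{\Gamma_1}$ and $\q'\cap\g_{\Gamma_1}$. Therefore $m\in M$, and Lemma \ref{normal} applies.

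2. Grade $\g$ by giving degree $0$ to the simple roots in $\Gamma_3$ and degree $1$ to the others. The operator $Q_0Q_t^{-1}$ preserves degrees. It equals
$$(1-t\theta_+)^{-1}\text{ on }\u_+,\qquad(1-t\theta)^{-1}\text{ on }\m,\qquad-\sum_{j\geq1}t^{-j}\theta_-^j\text{ on }\u_- .$$
So the trace is zero for $u\in\u_\pm$. Let $u\in\m$. Then $\ad u$ preserves the $\z$-weight spaces, so $\u_-$ contributes zero. The limit is $\tr(\ad u|_\m)+\tr(\ad u|_{\u_+})=(H_\D,u)$. Finally, the sum of the roots of $\u_+$ is dominant, and the simple roots orthogonal to it are those of $\Gamma_3$.
\end{pf}

\subsection{A residue argument}\label{sres}

\begin{prop}\label{key}
For every dynamical r-matrix $\ph$, on any $\l$ and at any $\la_0$, the subalgebra $W(\ph)$ is standard.
\end{prop}

We will show that non-standard subalgebras can occur only on a hypersurface of $\l^*$, and that the logarithmic derivative of its equation is, up to a regular term, semisimple with constant eigenvalues. The following lemma rules this out.

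\begin{lem}\label{residue}
Let $0\neq f\in\O$ satisfy $\delta_xf\in f\O$ for all $x\in\l$. Suppose that there is an equivariant $H\in df/f+\O\g$ with $q(\ad H)=0$, where $q\in\C[t]$ has simple roots. Then $f(\la_0)\neq0$.
\end{lem}
\begin{pf}
Otherwise let $p$ be a prime factor of $f$, of multiplicity $k\geq1$. Let $R$ be the completion of the discrete valuation ring $\O_{(p)}$. Vector fields extend to derivations of $R$ and of its fraction field. We have
$$\delta_xp\in pR,\qquad H=k\,dp/p+H',\qquad H'\in R\otimes\g .$$
Since $p$ does not divide all its partial derivatives, $H\notin R\otimes\g$.

Let $\mathcal A$ be the space of equivariant elements of $R\otimes\g$. We claim that $[H,\mathcal A]\subset\mathcal A$. Let $(x_i)$ be a basis of $\l$, viewed as coordinates on $\l^*$. For $Y\in\mathcal A$,
$$[dp,Y]=-\sum_i\frac{\partial p}{\partial x_i}\,\delta_{x_i}Y=\sum_j(\delta_{x_j}p)\frac{\partial Y}{\partial x_j}\in pR\otimes\g .$$
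So $[H,Y]$ has no pole. It is equivariant, and the claim follows.

Let $\pi$ be the projection onto the kernel of $\ad H$ along its image. It is a polynomial in $\ad H$ with complex coefficients, so $\pi\mathcal A\subset\mathcal A$.

Let $\E=\sum x_i\,\partial/\partial x_i$ be the Euler field centered at $0$. It commutes with the $\delta_x$. Apply $\E$ to $q(\ad H)=0$ and take diagonal blocks with respect to the eigenspaces of $\ad H$. This gives $q'(\ad H)\ad(\pi\E H)=0$, so $\pi\E H=0$.

It now suffices to find an invariant $\phi\in R$ such that $H+\phi\,\E H$ has no pole. For then $H=\pi(H+\phi\,\E H)\in\mathcal A$, a contradiction.

If $p$ divides $\E p$, take $\phi=1$, since
$$H+\E H=k\,d(\E p/p)+H'+\E H' .$$
Otherwise $\E p$ is a unit of $R$. Then $\E:pR\to R$ is bijective, because it induces isomorphisms $p^jR/p^{j+1}R\to p^{j-1}R/p^jR$ for $j\geq1$. Take $\phi\in pR$ with $\E\phi=1$. We have $\delta_x\phi\in pR$ and $\E\delta_x\phi=0$, so $\phi$ is invariant. Finally $H+\phi\,\E H=\E(\phi H)$ has no pole.
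\end{pf}

\noindent{\bf Proof of Proposition \ref{key}:}
Write $W=W(\ph)=W(\p_+,\p_-,\theta,V)$. The two centers have the same dimension, so we can choose $W'=W(\p_+,\p_-,\theta,V')$ of graph type. Let $N\subset G\times G$ be the normalizer of $W'$. Its Lie algebra contains $W$.

For $\gamma=(\gamma_1,\gamma_2)\in G\times G$, consider the determinant, in fixed bases, of
$$W'\to\g,\qquad(u,v)\mapsto\gamma_1u-t\gamma_2v .$$
Some $\gamma W'$ is standard, so by Lemma \ref{pencil} this determinant is not identically zero. Write it as $t^jF(\gamma)+O(t^{j+1})$, where $F$ is a nonzero regular function on $G\times G$. By Lemma \ref{pencil}, $\gamma W$ and $\gamma W'$ are standard whenever $F(\gamma)\ne0$. So it is enough to prove that $F(1)\neq0$.

For $k\in G_\Delta$ and $\nu\in N$ we have
\begin{equation}\label{semi}
F(k\gamma\nu)=F(\gamma)\det(\nu|_{W'}).
\end{equation}
Hence there is a rational function $H:G\times G\to\g$, regular where $F\neq0$, such that
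$$\frac{d}{d\epsilon}\Big|_{\epsilon=0}\log F(e^{\epsilon(u,v)}\gamma)=(H(\gamma),u-v),$$
and it satisfies $H(k\gamma\nu)=kH(\gamma)$. Taking $v=0$ and differentiating the determinant, we see that $(H(\gamma),u)$ is the limit in Lemma \ref{pencil} for $\gamma W'$. So $H(\gamma)=H_\D$ if $\gamma W'=W_\D$. These elements form finitely many semisimple conjugacy classes. Therefore $q(\ad H)=0$ for some $q\in\C[t]$ with simple roots.

Let $g$ be as in Lemma \ref{straight}, and put $f=F\circ g\in\O$. By (\ref{deriv}), $\partial_ag\equiv(\ph_+a,\ph_-a)$ modulo $W$ at $\la_0$. These vectors and $\g_\Delta$ span $\d$. So $(k,\la,\nu)\mapsto kg(\la)\nu$ is a submersion at $(1,\la_0,1)$, and (\ref{semi}) shows that $f\neq0$.

By (\ref{deriv}) and (\ref{semi}), for $\xi+(u,v)\in E$ we have
$$\xi f/f\equiv-(H\circ g,u-v)\pmod\O .$$
For $L_x$ this gives $\delta_xf\in f\O$. For $A_a$ it gives $H\circ g\in df/f+\O\g$. Also $H\circ g$ is equivariant, by (\ref{deriv}) for $L_x$. Lemma \ref{residue} now gives $F(1)=f(\la_0)\neq0$.\hfill$\square$

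\subsection{The unipotent part of $\theta$}\label{sunip}

We keep the notation of the last proof. Thus $W(\ph)=W_\D$ for a weak datum, and $\l_{\la_0}=\s^\theta\oplus\c$. Write the Jordan decomposition of $\theta|_\s$ as $\theta_se^{-\ad n}$. The element $n$ is nilpotent and lies in the center of $\s^\theta$. Denote the coadjoint action by a dot, and define $\omega:\l\to\l^*$ by $\omega x=\la_0([x,\cdot])=-x\cdot\la_0$.

\begin{lem}\label{Smap}
There is a linear map $S:\l^*\to\l$, commuting with the action of $\l_{\la_0}$, such that
\begin{enumerate}
\item[(a)] $S\omega x=[n,x]$ and $\omega S\xi=n\cdot\xi$ for $x\in\l$, $\xi\in\l^*$;
\item[(b)] $S\bar y=y$ for $y\in\s^\theta$, and $S\bar z=0$ for $z\in\z$;
\item[(c)] the image of $S$ is orthogonal to $\z$.
\end{enumerate}
\end{lem}
\begin{pf}
For $\gamma$ near $1$, $H(\gamma)$ stays in one conjugacy class. So $H(\gamma)=k(\gamma)H(1)$, with $k$ holomorphic and $k(1)=1$. The algebra $\s$ attached to the standard subalgebra $\gamma W'$ is the derived algebra of the centralizer of $H(\gamma)$, namely $\s(\gamma)=k(\gamma)\s$. The intersection of $\gamma W'$ with $\s(\gamma)\oplus\s(\gamma)$ is the graph of an automorphism $\theta(\gamma)$, holomorphic in $\gamma$. This graph also lies in $\gamma W$.

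Let $\ell(\zeta)=\log(\zeta/\zeta_i)$ near each eigenvalue $\zeta_i$ of $\theta|_\s$. We have $\ell(\zeta\zeta')=\ell(\zeta)+\ell(\zeta')$ whenever $\zeta,\zeta',\zeta\zeta'$ are close enough to this spectrum. So for $\gamma$ near $1$, $\ell(\theta(\gamma))$ is a derivation of $\s(\gamma)$ commuting with $\theta(\gamma)$. Write it as $-\ad X(\gamma)$, with $X(\gamma)\in\s(\gamma)$. Then $X$ is holomorphic, and
$$X(1)=n,\qquad X(k\gamma\nu)=kX(\gamma),\qquad(X(\gamma),X(\gamma))\in\gamma W,$$
for $k\in G_\Delta$ and $\nu\in N$ near $1$.

Put $Y=X\circ g$. By (\ref{deriv}), $Y$ is equivariant. By Lemma \ref{straight}, $(Y,Y)\in E$, so $Y\in\O\l$ and $Y\cdot\la=0$. Let $S$ be the differential of $Y$ at $\la_0$. The equivariance of $Y$ gives $S\omega x=[n,x]$, and shows that $S$ commutes with $\l_{\la_0}$. Differentiating $Y\cdot\la=0$ gives the rest of (a). Since $X(\gamma)\in k(\gamma)\s$, the image of $S$ lies in $\s+[\g,n]$. This proves (c).

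Let $a=y+z$, with $y\in\s^\theta$ and $z\in\z$. By (\ref{deriv}), $S\bar a$ is the derivative of $X$ at $1$ along
$$(\ph_+a,\ph_-a)=(\ph_-a,\ph_-a)+(a,0),$$
where $\ph$ is evaluated at $\la_0$. The first term contributes $[\ph_-a,n]$. This is zero, because $\ad n$ kills $a$ and commutes with $\ph(\la_0)$. For $\gamma=(e^{\epsilon a},1)$ we have $\s(\gamma)=\s$ and $\theta(\gamma)=\theta_se^{-\ad(n+\epsilon y)}$, so $X(\gamma)=n+\epsilon y$. This proves (b).
\end{pf}

\subsection{Proof of Theorem \ref{main}}\label{sorigin}

1. The operators $\theta_\pm$ and $\theta|_\s$ commute with $\ad\l_\D$, so $\ph=\ph_\D$ is equivariant. It is skew. The form $T_\ph$ does not depend on $\c$, so we may assume $\c=0$ and $\l=\k$.

Let $g=(e^\kappa,1)$. We claim that $E_\ph\subset g(\Vect\oplus\O W_\D)g^{-1}$. For $L_x$ this holds because $g$ is equivariant and $(x,x)\in W_\D$. For $A_a$ we need
$$(\ph_+a,\ph_-a)-(\partial_ag)g^{-1}\in gW_\D .$$
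If $a\perp\k$, then $\partial_a=0$. The inclusion follows from (\ref{WD}) and the identities $K(\psi)+\frac12=(1-\psi)^{-1}$ and $K(\psi)-\frac12=\psi(1-\psi)^{-1}$. If $a\in\k$, put $t=\ad\kappa$. Then $(\partial_ae^\kappa)e^{-\kappa}=\frac{e^t-1}{t}a$, and the inclusion follows from
$$e^{-t}\Big(\frac1{1-e^{-t}}-\frac1t-\frac{e^t-1}{t}\Big)=\frac{e^{-t}}{1-e^{-t}}-\frac1t .$$

The two sides of the claim are direct summands of the same rank, so they are equal. Hence $E_\ph$ is a subalgebra. By Lemma \ref{brackets} and (\ref{diag}), $T_\ph(a,b)$ lies in the centralizer $\t$ of $\kappa$ in $\k$. Take $\kappa$ regular semisimple in $\k$. Then $\g=\t\oplus\t^\perp$, and the alternating form $T_\ph$ vanishes as soon as one argument is in $\t^\perp$. If all three arguments are in $\t$, every term of (\ref{T}) vanishes, because $\ph$ kills $\t$ at all points of $\t$. So $T_\ph=0$.

For any $\c$, comparing (\ref{Wphi}) with (\ref{WD}) gives $W(\ph_\D)=W_\D$.

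\medskip
2. Let $\ph$ be a dynamical r-matrix at $0$. By Proposition \ref{key}, $W(\ph)=W_\D$ for a weak datum, and $\l=\s^\theta\oplus\c$. The element $n$ is nilpotent and central in $\l$, hence orthogonal to $\l$. By Lemma \ref{Smap}(b), $n=S\bar n=0$. So $\theta|_\s$ is semisimple.

A semisimple automorphism of $\s$ preserves a Borel subalgebra and a Cartan subalgebra of it \cite[Theorem 7.5]{St}. Conjugating the polarization by an element of $M$ changes none of $\g_{\Gamma_i},\s,\z,\u_\pm$. So we may assume that $\theta$ preserves $\b_\pm\cap\s$. Then $\theta$ carries $\b_\pm\cap\g_{\Gamma_1}$ to $\b_\pm\cap\g_{\Gamma_2}$, and $\D$ is a datum. Thus $\l=\l_\D$ is reductive in $\g$, and $\ph$ is gauge equivalent to $\ph_\D$ by Proposition \ref{unique}.

\medskip
3. If $h$ is a gauge transformation, then $h(0)$ centralizes $\l$ and $W(\ph^h)=h(0)W(\ph)$. Conversely, each element of the centralizer is a constant gauge transformation, and Proposition \ref{unique} applies.\hfill$\square$

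\subsection{Jordan decomposition of the base point}\label{sjordan}

We prove part 1 of Theorem \ref{general}, with the notation of \S\ref{sunip}. Define $\iota:\l\to\l^*$ by $\iota x=\bar x$. Write
$$\l=\l_1\oplus\l_2,\qquad\l^*=U_1\oplus U_2,$$
where $\l_1$ and $U_1$ are the generalized eigenspaces of $S\iota$ and $\iota S$ for the eigenvalue $1$, and $\l_2$, $U_2$ are the sums of the other generalized eigenspaces. These spaces are stable under $\l_{\la_0}$.

The map $\iota$ intertwines $S\iota$ with $\iota S$. So does $\omega$, by Lemma \ref{Smap}(a). Hence both send $\l_i$ to $U_i$, and $\iota:\l_1\to U_1$ is bijective. By Lemma \ref{Smap}(b), $\s^\theta\subset\l_1$, $\c\subset\l_2$ and $\bar\z\subset U_2$. Since $\l_1$ lies in the image of $S$, it is orthogonal to $\z$.

On $\l_1$ write $\omega=\iota D$. Then $D=(S\iota)^{-1}\ad n$ is nilpotent, with kernel $\s^\theta$. Each $\c$-weight space of $\l_1$ is stable under $D$, so it meets $\s^\theta$. Thus $\l_1$ lies in the centralizer $\g^\c$. Let $\z'$ be the center of $\g^\c$. We have $\c\subset\z'\subset\z$, and $\z'$ is orthogonal to $\l_1$ and to $[\l_1,\l_1]$.

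\paragraph{Step 1: $\l_1$ is a subalgebra on which $(\,,\,)$ is nondegenerate.}
The space $\omega\l_2$ annihilates $\c$ and has codimension $\dim\c$ in $U_2$. The form is nondegenerate on $\z'$, so $U_2=\omega\l_2+\overline{\z'}$. This has the following consequence.
\begin{quote}
Let $v,v'\in\l$ satisfy $\omega v=\iota v'$ and $v\perp\z'$. If $U_2$ annihilates $v'$, it annihilates $v$.
\end{quote}
Indeed, $\langle\omega w,v\rangle=-\langle\omega v,w\rangle=-\langle\iota w,v'\rangle=0$ for $w\in\l_2$. Now for $x,x'\in\l_1$ we have
\begin{equation}\label{der}
\omega x=\iota Dx,\qquad\omega[x,x']=x\cdot\omega x'-x'\cdot\omega x=\iota\big([Dx,x']+[x,Dx']\big).
\end{equation}
Since $D$ is nilpotent, induction shows that $U_2$ annihilates $\l_1$ and $[\l_1,\l_1]$. By dimension, the annihilator of $U_2$ is $\l_1$. So $\l_1$ is a subalgebra, and it is perfectly paired with $U_1=\iota\l_1$.

\paragraph{Step 2: $\l_1\oplus\c$ is reductive in $\g$.}
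The algebra $\l_1$ has a nondegenerate trace form, so it is reductive. Its center is killed by $\ad n$, hence by $D$, hence lies in $\s^\theta$. The algebra $\s^\theta$ is closed under Jordan decomposition. So the nilpotent part of a central element of $\l_1$ is again in the center of $\l_1$. It is then orthogonal to $\l_1$, and so it is zero. Thus the center of $\l_1\oplus\c$ consists of semisimple elements.

\paragraph{Step 3: the decomposition.}
By (\ref{der}), $D$ is a derivation of $\l_1$. It is nilpotent and kills the center, so $D=\ad e$ for a nilpotent $e\in[\l_1,\l_1]$. Note that $e\in\ker D=\s^\theta$. Put $\la_s=\la_0-\bar e$. Its stabilizer is the kernel of $\omega_s=\omega-\iota\ad e$. This map sends $\l_i$ to $U_i$ and vanishes on $\l_1\oplus\c$.

Suppose that the kernel is larger. Since $\ad e$ is nilpotent and preserves it, there is $w\in\l_2\setminus\c$ with $\omega_sw=0$ and $[e,w]\in\c$. But $[e,w]$ is orthogonal to $\z$, so $[e,w]=0$. Then $\omega w=0$, which forces $w\in\c$, a contradiction. So the stabilizer of $\la_s$ is $\l_1\oplus\c$, and $\la_0=\la_s+\bar e$ is a Jordan decomposition.\hfill$\square$

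\subsection{Reduction of the base}\label{sred}

We prove part 2 of Theorem \ref{general} by passing first from $\l$ to $\l_s$, and then from $\bar e$ to $0$. The first step is a translated version of the reduction in \cite[Theorem 3.14]{EV}, \cite{FGP} and \cite{EE}.

\begin{lem}\label{reduce}
The map $\ph\mapsto\ph|_\Sigma+\rho$ is a bijection from dynamical r-matrices on $\l$ at $\la_0$ to dynamical r-matrices on $\l_s$ at $\bar e$. It induces a bijection of gauge classes.
\end{lem}
\begin{pf}
Let $L_s\subset L$ be local Lie groups for $\l_s\subset\l$. The vectors $\delta_x$, $x\in\w$, span a complement to $\Sigma$ at $\la_0$. So $L\times_{L_s}\Sigma\to\l^*$ is a local isomorphism. Restriction to $\Sigma$ therefore identifies $\l$-equivariant germs with $\l_s$-equivariant germs, and it identifies the two gauge groups.

On $\Sigma$ we have $\la([\l_s,\w])=0$ and $(a,\rho b)=\la([\rho a,\rho b])$. In particular $\rho$ is skew. It is also $\l_s$-equivariant. Let $a^0\in\l^*$ be equal to $\bar a$ on $\l_s$ and to zero on $\w$, and let $\partial^0_a$ be the derivative along $a^0$. Then
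\begin{equation}\label{split}
\bar a=a^0+\la([\rho a,\cdot]),\qquad\text{that is,}\qquad\partial_a=\partial^0_a+\delta_{\rho a}.
\end{equation}
So $\partial_a\ph=\partial^0_a\ph-[\ad(\rho a),\ph]$. Let $T^0$ denote the form (\ref{T}) for $\l_s$. By (\ref{cross}),
$$T^0_{\ph+\rho}(a,b,c)-T_\ph(a,b,c)=\sum_{\rm cyc}\big\{(a,[\rho b,\rho c])+(b,(\partial^0_a\rho)c)\big\}.$$
Differentiating (\ref{rho}) gives $(b,(\partial_a^0\rho)c)=-a^0([\rho b,\rho c])$. By (\ref{split}) the sum equals $\sum_{\rm cyc}\la([\rho a,[\rho b,\rho c]])=0$. As $T_\ph$ is equivariant, this proves the first assertion.

By (\ref{split}), $E_{\ph+\rho}$ is spanned by the $A_a+L_{\rho a}$ and the $L_x$ with $x\in\l_s$. So it consists of the elements of $E_\ph|_\Sigma$ whose vector field is tangent to $\Sigma$. The form $B_{\ph+\rho}$ is the restriction of $B_\ph$. This description commutes with conjugation by a gauge transformation. The second assertion now follows from the proof of Proposition \ref{action}.
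\end{pf}

For the second step we use the following results of Kostant \cite{Ko}. Let $\l$ be reductive of rank $r$, identified with $\l^*$. Let $p=(p_1,\dots,p_r)$ be homogeneous generators of the invariant polynomials. Let $V$ be a finite-dimensional semisimple $\l$-module whose zero weight space has dimension $m$. Then there are equivariant polynomial maps $Y_1,\dots,Y_m:\l^*\to V$ which are linearly independent at every regular element. For $V=\l$ one can take the $dp_i$. The non-regular elements have codimension at least two.

\begin{lem}\label{extend}
Let $\l$ be reductive and let $\la_0$ be a nilpotent element of $[\l,\l]$. The equivariant elements of $\O V$ are exactly the sums $\sum c_i(p)Y_i$, where the $c_i$ are power series in $r$ variables, formal or convergent according to $\O$. The $c_i$ are unique.
\end{lem}
\begin{pf}
Let $Y$ be equivariant. By (\ref{kill}) it is killed by the $dp_i$, which span a Cartan subalgebra at a generic point. So $Y$ is a combination of the $Y_i$ over the fraction field of $\O$. The maximal minors of the matrix $(Y_i)$ have no common factor in $\O$. By Cramer's rule the coefficients lie in $\O$, and they are invariant. It remains to treat an invariant $c\in\O$.

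Applying the above to $dc$, we get $dc=\sum D_i(c)\,dp_i$, where the $D_i$ are commuting derivations of the ring of invariants. Let $\hat c$ be the formal series with Taylor coefficients $(D_1^{k_1}\cdots D_r^{k_r}c)(\la_0)$. We have $p(\la_0)=0$. So $c-\hat c(p)$ and all its iterated $D_i$-derivatives vanish at $\la_0$. By the chain rule all its partial derivatives vanish there, so $c=\hat c(p)$.

The nilpotent cone has codimension $r$. So $p$ restricts to a finite map germ on a generic $r$-dimensional affine subspace through $\la_0$. The ring of convergent series on this subspace is free over $\C\{p\}$, with a basis containing $1$. The same basis serves for the completions. Hence $\hat c$ is unique, and it converges if $c$ does.
\end{pf}

Apply Lemma \ref{extend} to $\l_s$, at $\bar e$ and at $0$. It identifies the equivariant germs at these two points. The identification respects tensor products, equivariant linear maps and differentials. So it matches dynamical r-matrices, gauge transformations (viewed as functions with values in $\mathrm{End}\,\g$) and the action (\ref{gauge}). It matches the two germs of $\ph_\D$, because the orbit of $\bar e$ has $0$ in its closure. Part 2 of Theorem \ref{general} now follows from Lemma \ref{reduce} and Theorem \ref{main}.\hfill$\square$

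\section{Examples}

\subsection{The possible bases}

\begin{cor}
A subalgebra $\l$ carries a dynamical r-matrix at $0$ if and only if $\l=\s^\theta\oplus\c$, where $\s$ is the derived algebra of a Levi subalgebra, $\theta$ is a semisimple isometric automorphism of $\s$, and $\c$ is a subspace of the center of that Levi subalgebra.
\end{cor}
\begin{pf}
Necessity is Theorem \ref{main}. Conversely, choose a polarization for which $\s=\g_\Gamma$ and $\theta$ preserves $\b_\pm\cap\s$. Take $\Gamma_1=\Gamma_2=\Gamma$ and $C=0$.
\end{pf}

For instance, the principal $\mathfrak{sl}_2$ in $\mathfrak{sl}_n$ does not occur when $n\geq4$. It lies in no proper Levi subalgebra, and the fixed subalgebra of a semisimple automorphism of $\mathfrak{sl}_n$ has rank at least $\lfloor n/2\rfloor$.

\subsection{Commutative subalgebras}

\begin{cor}
A commutative subalgebra $\l$ carries a dynamical r-matrix at some point $\la_0$ if and only if it lies in a Cartan subalgebra. In that case the dynamical r-matrices at $\la_0$ are, up to gauge equivalence, the functions $\ph_\D(\la-\la_0)$ with $\l_\D=\l$.
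\end{cor}
\begin{pf}
Translations preserve the equation, so Theorem \ref{main} applies. Every subspace of $\h$ is $\l_\D$ for the empty triple.
\end{pf}

Under the hypotheses of \cite{S} this is Schiffmann's list, with the dependence on $\c^*$ removed by a gauge transformation. For $\l=0$ it is the Belavin-Drinfeld list.

\subsection{Non-reductive subalgebras}

\begin{cor}
A subalgebra $\l$ carries a dynamical r-matrix at some point of $\l^*$ if and only if some coadjoint stabilizer of $\l$ is reductive in $\g$.
\end{cor}
\begin{pf}
Necessity is Theorem \ref{general}. Conversely, let $\l_s=\l_{\la_s}$ be reductive in $\g$. The stabilizer of a generic point of $\Sigma$ is a Cartan subalgebra of $\l_s$. It is $\l_\D$ for the empty triple, so Theorem \ref{general} applies at that point, with $e=0$.
\end{pf}

For a parabolic subalgebra this condition is known as quasi-reductivity. It holds for Borel subalgebras and in types $A$ and $C$, but not in general. The complete list is in \cite{DKT,BM}.

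The simplest case is the Borel subalgebra of $\mathfrak{sl}_2$. On its open coadjoint orbit we have $\l_s=0$, and the solutions are the equivariant extensions of $\ph-\rho$, with $\ph$ a constant r-matrix. The remaining points are fixed, so they have no Jordan decomposition. No solution is regular at any of them.

\subsection{An example for $\mathfrak{sl}_4$}

Take $\Gamma_1=\{\alpha_1,\alpha_2\}$ and $\Gamma_2=\{\alpha_2,\alpha_3\}$, with $\tau\alpha_1=\alpha_3$ and $\tau\alpha_2=\alpha_2$. Then $\s$ is the middle $\mathfrak{sl}_2$, the space $\z$ is a plane, and (ii) determines $C$. Let $\theta$ be the identity on $\s$ and send $E_{12}$ to $E_{34}$, and take $\c=0$. The base $\l=\s$ is noncommutative and contains no regular element of $\g$. On $\u_+$ we get
$$\ph_\D(\la)=\tfrac12+\theta_+e^{-\ad\kappa},\qquad\theta_+E_{12}=E_{34},\quad\theta_+E_{13}=-E_{24},$$
and $\theta_+$ kills $E_{14},E_{24},E_{34}$. On $\s$ we get the Alekseev-Meinrenken r-matrix of $\mathfrak{sl}_2$.

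\end{document}
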